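\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\TP}{\textup{(T)}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rnd}{\sqsubseteq^{\mathrm{random}}}

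\begin{document}

\title{Liftings, Products, and Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lifting can behave badly on products in two ways. Applied to each variable of a jointly measurable process, it may produce a process that is not jointly measurable; Cohn showed in 1978 that this happens under the continuum hypothesis. It may also fail to be consistent in the sense of Talagrand, that is, fail to extend to the finite powers of the space.

We show that for Lebesgue measure the existence of a lifting with either defect is independent of $\ZFC$. We construct a model in which every lifting of Lebesgue measure preserves joint measurability, and has a product lifting with every lifting of every complete probability space. The first conclusion extends to lower densities and linear liftings. Both follow from a combinatorial principle about non-null subsets of the plane, which turns out to be equivalent to the preservation of measurability by all monotone selectors. The principle is forced by an iteration of posets of compact sets, whose fusion is governed by the Lebesgue density theorem.
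\end{abstract}

\maketitle

\section{Introduction}

The lifting theorem of von Neumann and Maharam chooses a representative of each measurable set modulo null sets, in a way that respects the Boolean operations. It is typically used to make uncountably many almost everywhere statements true at once. Afterwards one needs to know that the chosen representatives fit together. Here are two instances of this problem.

\begin{enumerate}
\item Let $(f_t)$ be a bounded stochastic process that is jointly measurable in the parameter $t$ and the sample point. Applying a lifting to each $f_t$ gives a modification of the process. Is the modification jointly measurable?

\item Let $\varphi$ and $\psi$ be liftings of two probability spaces. Is there a lifting $\pi$ of the product such that $\pi(E\times F)=\varphi(E)\times\psi(F)$ for all measurable $E$ and $F$?
\end{enumerate}

\noindent What is known can be summarized as follows.

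\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Good liftings can be chosen. Talagrand \cite{Ta82} called a lifting \emph{consistent} if it has a product lifting on each finite power of the space, and proved that every complete probability space has a consistent lifting. Macheras, Musia\l\ and Strauss \cite{MMS} obtained product liftings for the class of admissibly generated liftings. For recent work on the liftings that are well behaved for (1) and (2), see \cite{Marg} and Burke, Macheras and Strauss \cite{BMS}.

\item Under the continuum hypothesis ($\CH$), the answer to (1) can be negative. This is due to Cohn \cite{Cohn}, following a related example of Dudley \cite{Dudley}. Under the same hypothesis, Lebesgue measure has a lifting that is not consistent.

\item Without extra axioms, there is a counterexample on a large space. The canonical lifting on the Stone space of the Lebesgue measure algebra is not consistent; see Talagrand \cite{Ta88} and Fremlin \cite[\S346]{Fremlin}.
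\end{enumerate}

This leaves the basic case: does $\ZFC$ prove that Lebesgue measure itself has a lifting that fails (1) or (2)? As far as we know, the question has remained open since the examples in (b) were found. We show that it does not.

We work on $X=2^\omega$ with the coin-tossing measure $\lambda$, which we call Lebesgue measure. Everything transfers by a Borel isomorphism to $[0,1]$, to Wiener space, and to any other atomless standard probability space.

\subsection{Measurable modifications}

Let $\Sigma$ be the $\sigma$-algebra of Lebesgue measurable subsets of $X$. For $W\sub X\times Y$ we write $W_y=\{x\mid (x,y)\in W\}$.

\begin{definition}
A \emph{monotone selector} is a map $\theta\colon\Sigma\to\Sigma$ such that $\theta(E)\sd E$ is always null, and $\theta(E)\sub\theta(F)$ whenever $E\sm F$ is null. For $W\sub X\times Y$, let
\[
W^\theta=\{(x,y)\mid W_y\in\Sigma\text{ and }x\in\theta(W_y)\}.
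\]
We say that $\theta$ \emph{preserves measurability} if $W^\theta$ is measurable for every probability space $Y$ and every measurable $W\sub X\times Y$.
\end{definition}

Liftings and lower densities are monotone selectors. By Fubini's theorem, if $W$ is measurable, then $W^\theta$ is measurable if and only if $W^\theta\sd W$ is null.

\begin{theorem}\label{thm:main}
If $\ZFC$ is consistent, then so is $\ZFC$ together with $2^{\aleph_0}=\aleph_2$ and the following statements.
\begin{enumerate}
\item[(i)] Every monotone selector preserves measurability. Every lifting or linear lifting of Lebesgue measure turns bounded jointly measurable processes into jointly measurable processes.
\item[(ii)] If $\varphi$ is a lifting of Lebesgue measure and $\psi$ is a lifting of any complete probability space, then $\varphi$ and $\psi$ have a product lifting. In particular, every lifting of Lebesgue measure is consistent.
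\end{enumerate}
\end{theorem}

Proposition~\ref{prop:sierpinski} gives a short version of the counterexamples in (b). Together, the two results yield:

\begin{corollary}
The existence of a lifting of Lebesgue measure that does not preserve measurability is independent of $\ZFC$. So is the existence of a lifting of Lebesgue measure that is not consistent.
\end{corollary}

By (c), one cannot replace Lebesgue measure in (ii) by an arbitrary measure with the same measure algebra.

\subsection{Thin sets}

The link between liftings and forcing is a principle that mentions neither. For $R\sub X\times X$ and $S\sub X$, let
\[
R[S]=\{x\mid (\exists y\in S)\ (x,y)\in R\}.
\]

\begin{definition}
Let $\bar n=(n_k)_{k\in\omega}$ be a sequence of natural numbers. A set $S\sub X$ is \emph{$\bar n$-thin} if $|\{y\uh n_k\mid y\in S\}|\le (k+1)!$ for all $k$. Let $\TP$ be the statement:
\begin{quote}
for every non-null $R\sub X\times X$ and every $\bar n$, there is an $\bar n$-thin set $S$ such that $R[S]$ is non-null.
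\end{quote}
\end{definition}

Here and below, \emph{non-null} means of positive outer measure. If $R$ is measurable, a singleton $S$ will do. Thus $\TP$ is a weak form of Fubini's theorem for arbitrary sets. It is exactly what is needed for the first part of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:equiv}
$\TP$ holds if and only if every monotone selector preserves measurability.
\end{theorem}

\begin{theorem}\label{thm:model}
Assume $\CH$. There is a proper forcing extension in which $2^{\aleph_0}=\aleph_2$ and $\TP$ holds.
\end{theorem}

Theorem~\ref{thm:main} follows from these two theorems, Corollary~\ref{cor:processes} and Theorem~\ref{thm:product}. The implications are as follows, where the selectors and liftings are those of Lebesgue measure.

\begin{center}
\newcommand{\cell}[1]{\begin{tabular}{@{}c@{}}#1\end{tabular}}
\medskip
\begin{tabular}{ccccc}
$\TP$ & $\overset{\text{Thm.~\ref{thm:equiv}}}{\longleftrightarrow}$ &
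\cell{all monotone selectors\\ preserve measurability} & $\longrightarrow$ &
\cell{all liftings\\ preserve measurability}\\[2ex]
&&&& {\scriptsize Thm.~\ref{thm:product}} $\Big\downarrow$\\[2ex]
&& \cell{there is no\\ Sierpi\'nski set} &
$\xleftarrow{\text{Prop.~\ref{prop:sierpinski}}}$ &
\cell{all liftings\\ are consistent}
\end{tabular}
\medskip
\end{center}

\subsection{Discussion}

Sierpi\'nski sets exist under $\CH$ and in the random real model, so these models are of no use for Theorem~\ref{thm:main}. We need a forcing that captures many old reals in a very thin set, while keeping every old non-null set non-null.

The closest earlier work in method is that of Ros\l anowski and Shelah \cite{RS}. They proved that, consistently, every sup-measurable function is measurable, by iterating an $\omega^\omega$-bounding forcing that preserves non-null sets. We use the same iteration scheme with a different forcing. Their conditions are measured by nonadditive averages. Ours are the compact sets that have positive measure for at least one member of a family of probability measures. Posets of positive sets for a $\sigma$-ideal, and their effect on outer measure, are studied in general by Zapletal \cite[\S3.6]{Zapletal}.

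Our family of measures has two closure properties. First, its members can be spliced at nodes of the underlying tree. Splicing at nodes where a condition has density close to $1$ gives a single fusion lemma, from which all the preservation properties follow. Second, every member is an average over $y\in X$ of members concentrated on thin sets that contain $y$. This gives $\TP$.

We do not know whether the consistency of all liftings of Lebesgue measure implies $\TP$, or whether $\TP$ is compatible with $2^{\aleph_0}>\aleph_2$.

\section{Preliminaries: notation and liftings}

All product measures are completed. For a finite sequence $s$, we write $|s|$ for its length and $[s]$ for the set of its infinite extensions in the space under discussion.

Let $(Y,\mathcal T,\nu)$ be a complete probability space. A \emph{lower density} is a map $d\colon\mathcal T\to\mathcal T$ such that $d(E)$ depends only on the class of $E$ modulo null sets and belongs to that class, $d(\emptyset)=\emptyset$, $d(Y)=Y$, and $d(E\cap F)=d(E)\cap d(F)$. A \emph{lifting} is a lower density that also preserves complements. For every lower density $d$ there is a lifting $\varphi$ with $d(E)\sub\varphi(E)$ for all $E$ \cite[341J]{Fremlin}. A \emph{product lifting} of two liftings $\varphi$ and $\psi$ is a lifting $\pi$ as in question (2) of the introduction. The definition for finitely many factors is the same.

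We use the Lebesgue density theorem in the following form, which is a case of L\'evy's zero--one law. If $\nu$ is a Borel probability measure on a countable product of finite sets and $B$ is measurable, then
\[
\nu(B\mid[z\uh k])\to 1_B(z)\quad\text{for $\nu$-almost every $z$.}
\]

A \emph{Sierpi\'nski set} is an uncountable set that has countable intersection with every null set. There is one in $X$ if and only if there is one in $X\times X$, and $\CH$ implies that there is one.

\section{Thin sets and liftings}

\subsection{Monotone selectors}

We begin with the equivalence. The point of thinness is that the union of the sections $W_y$, for $y$ in a thin set, is not much larger than a single section. A monotone selector has to treat this union correctly at almost every point, and so it cannot make too many errors on the individual sections.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
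Assume $\TP$, and let $\theta$ be a monotone selector.

\medskip
\noindent\emph{Claim $1$.} If $W\sub X\times X$ is open, then $W^\theta\sm W$ is null.

\noindent\emph{Subproof.} Write $W=\bigcup_k W(k)$, where $W(k)$ is clopen and has measure at most $4^{-k}/(k+1)!$. By Markov's inequality and the Borel--Cantelli lemma, almost every $y$ satisfies
\begin{equation}\label{eq:small}
\lambda(W(k)_y)\le 2^{-k}/(k+1)!
\end{equation}
for all large $k$. Suppose that $W^\theta\sm W$ is non-null. Then there is a $k_0$ such that
\[
R=\{(x,y)\in W^\theta\sm W\mid \text{\eqref{eq:small} holds for all }k\ge k_0\}
\]
is non-null. Choose $n_k$ such that $W(k)_y$ depends only on $y\uh n_k$. By $\TP$ there is an $\bar n$-thin set $S$ with $R[S]$ non-null. We may assume that every $y\in S$ satisfies \eqref{eq:small} for all $k\ge k_0$, since the other points contribute nothing to $R[S]$.

For $j\ge k_0$ let
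\[
G_j=\bigcup_{k\ge j}\ \bigcup_{y\in S}W(k)_y.
\]
For each $k$ the inner union involves at most $(k+1)!$ different sets, so $\lambda(G_j)\le 2^{1-j}$. Let $Z_0$ be the union of the sets $\theta(C\cup G_j)\sm(C\cup G_j)$, over all clopen $C$ and all $j\ge k_0$. This is a countable union of null sets.

Suppose that $(x,y)\in R$, $y\in S$ and $x\notin Z_0$. Given $j\ge k_0$, let $C=\bigcup_{k<j}W(k)_y$. Then $W_y\sub C\cup G_j$, so $x\in\theta(W_y)\sub\theta(C\cup G_j)$, and hence $x\in C\cup G_j$. But $x\notin C$ because $(x,y)\notin W$. Thus $R[S]\sub Z_0\cup\bigcap_jG_j$, which is null. This is a contradiction. \hfill$\Diamond$

\medskip
\noindent\emph{Claim $2$.} If $W\sub X\times X$ is measurable, then $W^\theta\sd W$ is null.

\noindent\emph{Subproof.} Take open sets $U_n\supseteq W$ with $\bigcap_nU_n\sm W$ null. By monotonicity,
\[
W^\theta\sm W\sub\Big(\bigcap_nU_n\sm W\Big)\cup\bigcup_n(U_n^\theta\sm U_n),
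\]
which is null by Claim 1. To see that $W\sm W^\theta$ is null, apply the same argument to the complement of $W$ and the monotone selector $E\mapsto X\sm\theta(X\sm E)$. \hfill$\Diamond$

\medskip
Now let $(Y,\nu)$ be any probability space and let $W\sub X\times Y$ be measurable. There are a measurable map $g\colon Y\to X$ and a Borel set $V\sub X\times X$ such that $W$ agrees with $(\mathrm{id}\times g)^{-1}(V)$ almost everywhere. Let $\mu$ be the image of $\nu$ under $g$. For almost every $y$, the sets $W_y$ and $V_{g(y)}$ agree almost everywhere. So it suffices to show that $V^\theta\sd V$ is null for $\lambda\times\mu$.

Choose a Borel map $h\colon X\to X$ that carries $\lambda$ to $\mu$. By Claim 2, applied to $(\mathrm{id}\times h)^{-1}(V)$, some conull Borel set is disjoint from $(\mathrm{id}\times h)^{-1}(V^\theta\sd V)$. Its image under $\mathrm{id}\times h$ is analytic, has $(\lambda\times\mu)$-measure $1$, and is disjoint from $V^\theta\sd V$. Hence $\theta$ preserves measurability.

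For the converse, suppose that $R$ and $\bar n$ witness the failure of $\TP$. We code thin sets by independent events, as in Bartoszy\'nski's analysis of the additivity of measure (see \cite[\S2.3]{BJ}). For each $k\ge1$, choose independent clopen sets $C_{k,v}\sub X$, for $v\in2^{n_k}$, each of measure $2^{-k}$. For $j\ge1$ let
\[
U_j=\bigcup_{k\ge j}\ \bigcup_{v\in 2^{n_k}}C_{k,v}\times[v].
\]
This set has measure at most $2^{1-j}$. For $E\in\Sigma$, let $S_{E,j}$ be the set of $y$ such that $(U_j)_y\sm E$ is null, and put
\[
\theta(E)=d(E)\cup\bigcup_{j\geq 1}R[S_{E,j}],
\]
where $d$ is any lower density of $\lambda$. Clearly $\theta$ is monotone, and $\theta(E)=X$ if $\lambda(E)=1$.

Suppose that $\lambda(E)<1$. If $E$ contains $m$ of the sets $C_{k,v}$ up to null sets, then $1-\lambda(E)\le(1-2^{-k})^m$. So there is a constant $c$ such that the members of $S_{E,j}$ have at most $c2^k$ initial segments of length $n_k$, for every $k\ge j$. Since $c2^k\le(k+1)!$ for large $k$, cutting $S_{E,j}$ into sufficiently small cylinders writes it as a finite union of $\bar n$-thin sets. Hence $R[S_{E,j}]$ is null, and $\theta$ is a monotone selector.

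By construction, $R\sub U_j^\theta$ for every $j$. As $R$ is non-null, $U_j^\theta\sm U_j$ is non-null for large $j$. So $\theta$ does not preserve measurability.
\end{proof}

We pass from sets to functions. Call a map $\rho$ on the bounded measurable functions on $X$ \emph{monotone} if $\rho(f)=f$ almost everywhere, and $\rho(f)\le\rho(g)$ everywhere whenever $f\le g$ almost everywhere. Liftings and linear liftings of $L^\infty(\lambda)$ are monotone.

\begin{corollary}\label{cor:processes}
Assume $\TP$, and let $\rho$ be monotone. Let $Y$ be a probability space, and let $f$ be a bounded measurable function on $X\times Y$ whose sections $f_y=f(\cdot,y)$ are measurable. Then $\rho(f_y)(x)=f(x,y)$ for almost every $(x,y)$. In particular, $(x,y)\mapsto\rho(f_y)(x)$ is measurable.
\end{corollary}

\begin{proof}
Given a rational $q$, let $W=\{f>q\}$ and choose $c>0$ with $f\le q+c1_W$. Then $\theta(E)=\{x\mid\rho(q+c1_E)(x)>q\}$ defines a monotone selector. If $\rho(f_y)(x)>q$, then $(x,y)\in W^\theta$, and by Theorem~\ref{thm:equiv} this implies $f(x,y)>q$ outside a null set. As $q$ was arbitrary, $\rho(f_y)(x)\le f(x,y)$ almost everywhere. For the other inequality, use $-f$ and the monotone map $g\mapsto-\rho(-g)$.
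\end{proof}

\subsection{Product liftings}

The next result is a theorem of $\ZFC$. Building product liftings section by section is a standard idea (compare \cite{MMS,BMS}). We give the details because we need a version that assumes nothing about the second factor.

\begin{theorem}\label{thm:product}
Let $\varphi$ be a lifting of $\lambda$ that preserves measurability, and let $\psi$ be a lifting of a complete probability space $Y$. Then $\varphi$ and $\psi$ have a product lifting. Consequently, $\varphi$ is consistent.
\end{theorem}

\begin{proof}
Let $W\sub X\times Y$ be measurable and let $y\in Y$. Define $\cA(W,y)$ to be the family of all $A\in\Sigma$ such that
\[
y\in\psi\big(\{t\mid\lambda(A\sm W_t)<\eps\}\big)\quad\text{for every }\eps>0.
\]
The function $t\mapsto\lambda(A\sm W_t)$ is defined almost everywhere, which is all that matters to $\psi$. The family $\cA(W,y)$ contains $\emptyset$ and is closed under measurable subsets, finite unions and limits in measure. So it consists of the measurable sets that are almost contained in a single set $W\langle y\rangle$, unique up to a null set. The following are immediate, all up to null subsets of $X$.
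\begin{itemize}
\item $W\langle y\rangle$ depends only on the class of $W$ modulo null sets.
\item $\emptyset\langle y\rangle=\emptyset$, and $(W\cap W')\langle y\rangle=W\langle y\rangle\cap W'\langle y\rangle$.
\item If $y\in\psi(F)$, then $E\sub(E\times F)\langle y\rangle$.
\end{itemize}

\medskip
\noindent\emph{Claim.} For almost every $y$, the set $W\langle y\rangle\sd W_y$ is null.

\noindent\emph{Subproof.} For clopen $C\sub X$ and rational $\delta>0$, let $F_{C,\delta}=\{t\mid\lambda(C\sd W_t)<\delta\}$. For almost every $y$, the section $W_y$ is measurable and $y$ belongs to none of the countably many null sets $F_{C,\delta}\sm\psi(F_{C,\delta})$. Fix such a $y$. Approximating $W_y$ by clopen sets, we get
\[
y\in\psi\big(\{t\mid\lambda(W_y\sd W_t)<\eps\}\big)\quad\text{for every }\eps>0.
\]
Hence $W_y\in\cA(W,y)$. Conversely, let $A\in\cA(W,y)$ and $\eps>0$. Two sets whose liftings contain $y$ must meet, so there is a $t$ with $\lambda(A\sm W_t)<\eps$ and $\lambda(W_y\sd W_t)<\eps$. Therefore $A\sm W_y$ is null. \hfill$\Diamond$

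\medskip
Put $d(W)=\{(x,y)\mid x\in\varphi(W\langle y\rangle)\}$. By the claim, $d(W)$ agrees almost everywhere with $W^\varphi$, and hence with $W$. By the properties listed above, $d$ is a lower density and $\varphi(E)\times\psi(F)\sub d(E\times F)$.

Extend $d$ to a lifting $\pi$. The inclusion $\varphi(E)\times\psi(F)\sub\pi(E\times F)$ holds for each of the four rectangles formed from $E$, $F$ and their complements. The four sets on the left partition $X\times Y$, and so do the four on the right. Thus equality holds. Taking $Y=X^n$, we see by induction on $n$ that $\varphi$ is consistent.
\end{proof}

\subsection{Liftings from a Sierpi\'nski set}

For the other half of the independence result we give a direct construction. No novelty is claimed for its conclusion under $\CH$.

\begin{proposition}\label{prop:sierpinski}
If there is a Sierpi\'nski set, then $\lambda$ has a lifting $\varphi$ that does not preserve measurability and has no product lifting with itself.
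\end{proposition}

\begin{proof}
Split $\omega$ into consecutive intervals $I_k$ with $|I_k|=k+1$. The set of pairs $(x,y)$ with $x\uh I_k=y\uh I_k$ for infinitely many $k$ is null. So for some $j$, a given Sierpi\'nski subset of $X\times X$ has uncountably many points outside
\[
W=\{(x,y)\mid(\exists k\ge j)\ x\uh I_k=y\uh I_k\}.
\]
Horizontal lines, vertical lines and the diagonal are null. We can therefore pick an uncountable set $M$ of these points, all of whose coordinates are distinct.

Let $C_k(x,y)$ be the set of sequences that agree with $x$ on $I_0\cup\dots\cup I_{k-1}$ and with $y$ on $I_k$. Given $E\in\Sigma$, let $e_k(x)$ be the conditional measure of $E$ among the sequences that agree with $x$ on $I_0\cup\dots\cup I_{k-1}$. The function $\lambda(E\mid C_k(x,y))-e_k(x)$ has the same distribution as the martingale difference $e_{k+1}-e_k$, and the squared $L^2$ norms of these differences are summable. It follows that
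\begin{equation}\label{eq:pairs}
\lambda(E\mid C_k(x,y))\to1_E(x)\quad\text{for almost every }(x,y).
\end{equation}

Define $d(E)$ as follows. If $(x,y)\in M$, put $x\in d(E)$ when $\lambda(E\mid C_k(x,y))\to1$ along the even $k$, and put $y\in d(E)$ when $\lambda(E\mid C_k(y,x))\to1$ along the odd $k$. Put any other point $x$ in $d(E)$ when $e_k(x)\to1$. Only countably many members of $M$ are exceptions to \eqref{eq:pairs} or its transpose, so $d$ is a lower density. Extend it to a lifting $\varphi$.

For $(x,y)\in M$, let
\[
A=\bigcup_{k\ge j\text{ even}}C_k(x,y)\qquad\text{and}\qquad B=\bigcup_{l\ge j\text{ odd}}C_l(y,x).
\]
Then $x\in\varphi(A)$ and $y\in\varphi(B)$. A point of $C_k(x,y)$ and a point of $C_l(y,x)$, where $k\neq l$, agree on $I_{\min(k,l)}$. So $A\times B\sub W$. Also $A\sub W_y$. Hence $M\sub W^\varphi\sm W$, and a product lifting $\pi$ would satisfy $M\sub\pi(W)\sm W$. Since $M$ is non-null, both conclusions follow.
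\end{proof}

\section{Preliminaries: iterated forcing}\label{sec:prelim}

Stronger conditions are smaller. The letter $N$ denotes a countable elementary submodel of a sufficiently large $H(\chi)$ that contains the forcing under discussion. A point $x\in X$ is \emph{random over} $N$ if it belongs to no null Borel set coded in $N$.

Let $\cC$ be the set of sequences $f$ of clopen subsets of $X$ with $\lambda(f(k))\le2^{-k}$ for all $k$. For $f\in\cC$, let $\limsup f$ be the null set of points that belong to infinitely many $f(k)$. Every null set is contained in a set of this form.

\begin{definition}\label{def:preserve}
A proper forcing $\PP$ \emph{preserves} $\rnd$ if the following holds for all $N$ and all $x$ random over $N$. Suppose that $N$ contains names $\dot f_0,\dots,\dot f_l$ for members of $\cC$, sequences $f_0,\dots,f_l\in\cC$, and a decreasing sequence of conditions $(p_n)$ such that $p_n\Vdash\dot f_i\uh n=f_i\uh n$ for all $n$ and $i$. Suppose that $x\notin f_i(k)$ for all $i\le l$ and $k\ge m_i$. Then some $N$-generic $q\le p_0$ forces that $x$ is random over $N[G]$, and that $x\notin\dot f_i(k)$ for all $i\le l$ and $k\ge m_i$.
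\end{definition}

Such a forcing keeps non-null sets non-null. Indeed, given a non-null set, a condition $p$ and a name $\dot f$, take $N$ containing $p$ and $\dot f$, and a point $x$ of the set that is random over $N$. The definition then gives an extension of $p$ forcing $x\notin\limsup\dot f$. Kellner and Shelah \cite{KS} explain why this stronger property is the one used in iterations.

We need the following standard facts; see \cite[Chapters 1 and 6]{BJ}, \cite{Goldstern} or \cite{Shelah}.

\begin{enumerate}
\item[(F1)] A countable support iteration of proper forcings is proper. If all iterands are $\omega^\omega$-bounding, so is the iteration. If all iterands preserve $\rnd$, so does the iteration \cite[\S\S6.1, 6.3]{BJ}.

\item[(F2)] Assume $\CH$, and let $\PP_{\omega_2}$ be a countable support iteration of proper forcings, each forced to have size at most $2^{\aleph_0}$. Then $\PP_{\omega_2}$ has the $\aleph_2$-chain condition and forces $2^{\aleph_0}\le\aleph_2$. Each $\PP_\alpha$ with $\alpha<\omega_2$ has a dense subset of size at most $\aleph_1$ and forces $\CH$. No new reals appear at limit stages of uncountable cofinality.

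\item[(F3)] Over an intermediate extension $V[G_\alpha]$, the rest of a countable support iteration of proper forcings is equivalent to the countable support iteration of the remaining iterands.
\end{enumerate}

We also use a standard reflection argument.

\begin{lemma}\label{lem:reflect}
In the situation of \textup{(F2)}, let $R\sub X\times X$ be non-null in $V[G_{\omega_2}]$. Then for some $\alpha<\omega_2$, the model $V[G_\alpha]$ contains a subset of $R$ that is non-null in $V[G_\alpha]$.
\end{lemma}

\begin{proof}
In $V$, take $M\prec H(\chi)$ of size $\aleph_1$, closed under countable sequences, and containing the iteration and a name $\dot R$ for $R$. Then $\omega_1\sub M$, and $\alpha=M\cap\omega_2$ is an ordinal of cofinality $\omega_1$. Every antichain that belongs to $M$ is a subset of $M$, and hence of $\PP_\alpha$. So $G_\alpha$ determines the value of each name in $M$ for a pair of reals, and whether that value is in $R$. Thus $R_0=R\cap M[G_{\omega_2}]$ belongs to $V[G_\alpha]$.

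Each real of $V[G_\alpha]$ appears at some stage $\gamma<\alpha$. The reals of that stage are covered by $\aleph_1$ many names, which can be taken in $M$. So every null Borel set coded in $V[G_\alpha]$ is coded in $M[G_{\omega_2}]$. By elementarity, it does not contain $R_0$.
\end{proof}

\section{Forcing the thin set principle}

\subsection{The forcing}

Fix a partition $\bar I=(I_k)_{k\in\omega}$ of $\omega$ into consecutive finite nonempty intervals. Let
\[
H_k=(2^{I_k})^{k+1}\qquad\text{and}\qquad Z=\prod_kH_k.
\]
We think of a member of $H_k$ as a list of $k+1$ \emph{slots}, each holding a guess for $y\uh I_k$. A point $z\in Z$ \emph{catches} $y\in X$ if $y\uh I_k$ is an entry of $z(k)$ for all but finitely many $k$. Let $S(z)$ be the set of points that $z$ catches. A \emph{node} is a finite initial segment of a member of $Z$.

\begin{definition}
A \emph{strategy} $\sigma$ assigns to each node $s$ of length $k$ a partial function $\sigma(s)$ from $\{0,\dots,k\}$ to $2^{I_k}$. The slots outside the domain of $\sigma(s)$ are \emph{free} at $s$. We require that for every $r$, at least $r$ slots are free at all but finitely many nodes.
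\end{definition}

A strategy $\sigma$ determines a random walk on the nodes. At the node $s$, we fill some slots as prescribed by $\sigma(s)$, and fill the free slots independently and uniformly. Let $\nu_\sigma^s$ be the distribution on $Z$ of the walk started at $s$, and let $\nu_\sigma$ be that of the walk started at the empty node. If $\nu_\sigma([s])>0$, then $\nu_\sigma^s$ is $\nu_\sigma$ conditioned on $[s]$.

\begin{definition}
The forcing $\QQ=\QQ(\bar I)$ consists of the compact sets $K\sub Z$ such that $\nu_\sigma(K)>0$ for some strategy $\sigma$. The auxiliary forcing $\QQ^+$ consists of the compact sets $B\sub Z\times X$ such that $(\nu_\sigma\times\lambda)(B)>0$ for some strategy $\sigma$. Both are ordered by inclusion. In either case we say that $\sigma$ is a \emph{witness} for the condition.
\end{definition}

By inner regularity, a Borel set that has positive measure for some $\nu_\sigma$ contains a condition. If a condition $K$ is covered by finitely many compact sets, then those of them that are conditions are predense below $K$. In particular, a generic filter contains exactly one cylinder of each length. These cylinders determine a point of $Z$, for which we use the name $\dot z$.

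For $A\sub Z\times X$ and $u\in X$, we write $A^u=\{z\mid(z,u)\in A\}$.

\subsection{Fusion}

The next lemma meets one dense set with a small loss of measure. We follow a given strategy until we reach a node where some member of the dense set has density close to $1$ for a strategy of its own. Then we switch to that strategy.

\begin{lemma}\label{lem:step}
Let $x$ be random over $N$. Suppose that $N$ contains a strategy $\sigma$, a Borel set $A\sub Z\times X$, and a dense open set $D\sub\QQ^+$. Let $\eps\in(0,1)$ be rational, and suppose that $\sigma$ leaves at least $r$ slots free at every node of length at least $m$. Then $N$ contains a strategy $\sigma'$ and a set $A'\sub A$ such that:
\begin{enumerate}
\item[(i)] $A'$ is a finite union of members of $D\cap N$;
\item[(ii)] $\sigma'$ agrees with $\sigma$ at the nodes of length less than $m$, and leaves at least $r$ slots free at all other nodes;
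\item[(iii)] $\nu_{\sigma'}((A')^x)\ge\nu_\sigma(A^x)-2\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a node with $|s|\ge m$. Call $(\tau,B)$ an \emph{$s$-pair} if $\tau$ is a strategy that leaves at least $r$ slots free at every node of length at least $|s|$, and $B\in D$ is a subset of $A\cap([s]\times X)$. To such a pair we associate the Borel set
\[
C(s,\tau,B)=\{u\in X\mid\nu_\tau^s(B^u)>1-\eps\}.
\]
Choose a countable family $\cF_s$ of $s$-pairs such that the union $C_s$ of the associated sets has the largest possible measure. Then $C(s,\tau,B)\sm C_s$ is null for every $s$-pair $(\tau,B)$. Let
\[
E=\{(z,u)\in A\mid u\notin C_{z\uh k}\text{ for all }k\ge m\}.
\]
By elementarity, we can choose the sequence of the families $\cF_s$ in $N$. Then $E\in N$ and each $\cF_s$ is a subset of $N$.

\medskip
\noindent\emph{Claim.} $(\nu_\sigma\times\lambda)(E)=0$.

\noindent\emph{Subproof.} Otherwise $E$ contains a member of $\QQ^+$, and hence some $B\in D$. Let $\tau$ be a witness for $B$. For a positive measure set of $u$ we have $\nu_\tau(B^u)>0$. For each such $u$, the density theorem gives arbitrarily long nodes $s$ with $\nu_\tau([s])>0$ and $\nu_\tau^s(B^u)>1-\eps$. There are only countably many nodes. So we can fix $s$ such that $|s|\ge m$, $\nu_\tau([s])>0$, the strategy $\tau$ leaves at least $r$ slots free at every node of length at least $|s|$, and
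\[
C=\{u\mid\nu_\tau^s(B^u)>1-\eps\}
\]
has positive measure.

The set $B'=B\cap([s]\times X)$ is a condition with witness $\tau$, and belongs to $D$ because $D$ is open. Thus $(\tau,B')$ is an $s$-pair, and $C(s,\tau,B')=C$. It follows that there is a $u\in C\cap C_s$. Pick $z\in(B')^u$. Then $(z,u)\in E$, while $z$ extends $s$ and $u\in C_s$. This contradicts the definition of $E$. \hfill$\Diamond$

\medskip
Since $x$ is random over $N$, the claim and Fubini's theorem give $\nu_\sigma(E^x)=0$. So $\nu_\sigma$-almost every $z\in A^x$ extends a node $s$ with $|s|\ge m$ and $x\in C_s$. Choose a finite set $F$ of pairwise incomparable such nodes with
\[
\sum_{s\in F}\nu_\sigma([s])\ge\nu_\sigma(A^x)-\eps.
\]
For each $s\in F$, choose $(\tau_s,B_s)\in\cF_s$ with $\nu_{\tau_s}^s(B_s^x)>1-\eps$. Let $A'=\bigcup_{s\in F}B_s$. Let $\sigma'$ agree with $\tau_s$ at $s$ and its extensions, for each $s\in F$, and with $\sigma$ elsewhere.

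As $F$ is finite, $\sigma'$ is a strategy, and $\sigma'$ and $A'$ belong to $N$. Clauses (i) and (ii) are clear. For $s\in F$, the strategies $\sigma$ and $\sigma'$ agree at the proper initial segments of $s$. Hence
\[
\nu_{\sigma'}((A')^x)=\sum_{s\in F}\nu_\sigma([s])\,\nu_{\tau_s}^s(B_s^x)\ge(1-\eps)\sum_{s\in F}\nu_\sigma([s])\ge\nu_\sigma(A^x)-2\eps.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fusion}
Let $x$ be random over $N$. Suppose that $N$ contains a strategy $\sigma$ and a Borel set $A\sub Z\times X$ with $\nu_\sigma(A^x)>0$. Then there is a condition $K\sub A^x$ such that, for every dense open $D\sub\QQ^+$ in $N$, the set $K$ is covered by finitely many sets $B^x$ with $B\in D\cap N$.
\end{lemma}

\begin{proof}
Let $\delta=\nu_\sigma(A^x)$, and let $D_1,D_2,\dots$ list the dense open subsets of $\QQ^+$ in $N$. Put $\sigma_0=\sigma$, $A_0=A$ and $m_0=0$. At step $j\ge1$, choose $m_j>m_{j-1}$ such that $\sigma_{j-1}$ leaves at least $j$ slots free at every node of length at least $m_j$. Apply Lemma~\ref{lem:step} to $\sigma_{j-1}$, $A_{j-1}$ and $D_j$, with $r=j$, $m=m_j$ and $\eps\le\delta2^{-j-2}$. Call the resulting objects $\sigma_j$ and $A_j$. Then $\nu_{\sigma_j}(A_j^x)\ge\delta/2$ for all $j$.

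Let $\sigma_\infty$ be the pointwise limit of the $\sigma_j$. It agrees with $\sigma_j$ at the nodes of length less than $m_{j+1}$. So it leaves at least $j$ slots free at the nodes whose length is in $[m_j,m_{j+1})$, and is therefore a strategy. Moreover, $\nu_{\sigma_j}$ converges weakly to $\nu_{\sigma_\infty}$. For $i\ge1$, the set $A_i^x$ is compact and contains $A_j^x$ for all $j\ge i$. Hence
\[
\nu_{\sigma_\infty}(A_i^x)\ge\limsup_j\nu_{\sigma_j}(A_i^x)\ge\delta/2.
\]
It follows that $K=\bigcap_{i\ge1}A_i^x$ is a condition, and it is as required.
\end{proof}

\subsection{Preservation}

Let $\mathrm{pr}\colon Z\times X\to Z$ be the projection. It maps members of $\QQ^+$ to members of $\QQ$. If $D\sub\QQ$ is dense and open, then so is
\[
D^+=\{B\in\QQ^+\mid\mathrm{pr}(B)\in D\}.
\]
To check density, let $B\in\QQ^+$. The set of $z$ with $\lambda\{u\mid(z,u)\in B\}>0$ contains a condition, and hence some $L\in D$. Then $B\cap(L\times X)$ has projection $L$, and any witness for $L$ is a witness for it.

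\begin{lemma}\label{lem:proper}
The condition $K$ in Lemma~\ref{lem:fusion} is covered by finitely many members of $D\cap N$, for every dense open $D\sub\QQ$ in $N$. In particular, $K$ is $N$-generic. The forcing $\QQ$ is proper and $\omega^\omega$-bounding.
\end{lemma}

\begin{proof}
For the first statement, use $D^+$ and note that $B^x\sub\mathrm{pr}(B)$. Given $K_0\in\QQ\cap N$, apply Lemma~\ref{lem:fusion} to $A=K_0\times X$ and any $x$ random over $N$. We get an $N$-generic $K\sub K_0$ that confines each name in $N$ for a natural number to a finite set of values.
\end{proof}

Let $\dot f$ be a name for a member of $\cC$. We say that a condition $K$ \emph{reads} $\dot f$ via a Borel function $F\colon K\to\cC$ if, for every $k$ and every clopen set $c$, each condition contained in $\{z\in K\mid F(z)(k)=c\}$ forces $\dot f(k)=c$.

The conditions that read $\dot f$ form a dense open set. Indeed, by Lemma~\ref{lem:proper}, densely many $K$ are covered, for each $k$, by finitely many conditions that decide $\dot f(k)$. Let $F(z)(k)$ be the value decided by the first of them that contains $z$.

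If $K$ reads $\dot f$ via $F$ and $L\sub K$ is a condition, then
\begin{equation}\label{eq:read}
u\notin F(z)(k)\text{ for all }z\in L\quad\Longrightarrow\quad L\Vdash u\notin\dot f(k).
\end{equation}
This is because every extension of $L$ has a further extension on which $F(\cdot)(k)$ is constant.

\begin{lemma}\label{lem:random}
$\QQ$ preserves $\rnd$.
\end{lemma}

\begin{proof}
We first show that the fusion keeps $x$ random.

\medskip
\noindent\emph{Claim.} The condition $K$ in Lemma~\ref{lem:fusion} forces that $x$ is random over $N[G]$.

\noindent\emph{Subproof.} Let $\dot f\in N$ be a name for a member of $\cC$. Let $D$ be the set of $B\in\QQ^+$ for which there is an $m$ with the following property: for every $u\in X$, every condition contained in $B^u$ forces that $u\notin\dot f(k)$ for all $k\ge m$. Then $D$ is open and belongs to $N$.

To see that $D$ is dense, start with any $B\in\QQ^+$. After shrinking $B$, we may assume that $\mathrm{pr}(B)$ reads $\dot f$ via some $F$. Let $\tau$ be a witness for $B$. By Fubini's theorem, $\{(z,u)\in B\mid u\in\limsup F(z)\}$ is null for $\nu_\tau\times\lambda$. So there are an $m$ and a condition $B'\sub B$ such that $u\notin F(z)(k)$ for all $(z,u)\in B'$ and $k\ge m$. By \eqref{eq:read}, $B'\in D$.

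Now $K$ is covered by finitely many sets $B^x$ with $B\in D$, so $K\Vdash x\notin\limsup\dot f$. Every null Borel set coded in $N[G]$ is contained in $\limsup\dot f[G]$ for some such name $\dot f\in N$. \hfill$\Diamond$

\medskip
Let $N$, $x$, $\dot f_i$, $f_i$, $m_i$ and $(p_n)$ be as in Definition~\ref{def:preserve}. In $N$, choose a sequence of conditions $K_n\sub p_n$ with witnesses $\sigma_n$, such that $K_n$ reads each $\dot f_i$ via a function $F_{i,n}$. Let
\begin{align*}
A_n&=\{(z,u)\mid z\in K_n\text{ and }u\notin F_{i,n}(z)(k)\text{ for all }i\le l\text{ and }k\ge n\},\\
U_n&=\{u\mid\nu_{\sigma_n}(A_n^u)=0\}.
\end{align*}
The set $A_n\cap(K_n\times U_n)$ is null for $\nu_{\sigma_n}\times\lambda$, and $\nu_{\sigma_n}(K_n)>0$. So for some $z\in K_n$, the set $U_n$ is almost contained in $\bigcup_{i\le l}\bigcup_{k\ge n}F_{i,n}(z)(k)$. Hence $\lambda(U_n)\le(l+1)2^{1-n}$.

Thus $\bigcap_nU_n$ is a null set coded in $N$, and we can fix $n$ with $x\notin U_n$. Apply Lemma~\ref{lem:fusion} to $\sigma_n$ and $A_n$. The resulting condition $K\sub A_n^x\sub p_n$ is $N$-generic and forces that $x$ is random over $N[G]$. By \eqref{eq:read}, it forces $x\notin\dot f_i(k)$ for $k\ge n$. For $m_i\le k<n$, it forces $\dot f_i(k)=f_i(k)$, and $x\notin f_i(k)$ by assumption.
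\end{proof}

\subsection{Catching a non-null set}

Up to now the free slots have played no real role. We use them to catch a prescribed point $y$, at the cost of one slot at each node. If $y$ is itself chosen at random, the distribution of the walk does not change.

\begin{lemma}\label{lem:catch}
If $R\sub X\times X$ is non-null, then $\QQ$ forces that $R[S(\dot z)]$ is non-null.
\end{lemma}

\begin{proof}
Let $\dot f$ be a name for a member of $\cC$, and let $K$ be a condition that reads $\dot f$ via $F$. It suffices to find $(x,y)\in R$ and an extension of $K$ forcing that $\dot z$ catches $y$ and $x\notin\limsup\dot f$.

Let $\sigma$ be a witness for $K$, and choose $m$ such that $\sigma$ has a free slot at every node of length at least $m$. For $y\in X$, let $\sigma_y$ be obtained from $\sigma$ by putting $y\uh I_k$ into the first free slot at each node of length $k\ge m$. Then $\sigma_y$ is a strategy, and $\nu_{\sigma_y}$-almost every $z$ catches $y$. Furthermore,
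\begin{equation}\label{eq:average}
\int\nu_{\sigma_y}(B)\,d\lambda(y)=\nu_\sigma(B)\quad\text{for every Borel set }B\sub Z.
\end{equation}
It is enough to check this for $B=[s]$. In that case $\nu_{\sigma_y}(B)$ is a product of transition probabilities. The $k$th factor depends only on $y\uh I_k$, and its mean is the corresponding transition probability for $\sigma$. The blocks $y\uh I_k$ are independent, so \eqref{eq:average} follows.

By \eqref{eq:average}, the Borel set $Y_0=\{y\mid\nu_{\sigma_y}(K)>0\}$ has positive measure. Consider the Borel set
\[
T=\big\{(x,y)\mid\nu_{\sigma_y}\{z\in K\mid x\notin\limsup F(z)\}>0\big\}.
\]
Each $\limsup F(z)$ is null. So by Fubini's theorem, $T_y$ is conull for every $y\in Y_0$. By Kolmogorov's zero--one law, almost every $y$ differs in only finitely many places from a member of $Y_0$. Therefore the Borel set
\[
T'=\{(x,y)\mid(x,y')\in T\text{ for some $y'$ that differs finitely from }y\}
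\]
is conull. Since $R$ is non-null, we can fix $(x,y)\in R\cap T'$ and a corresponding $y'$.

A point of $Z$ catches $y$ if and only if it catches $y'$. So the set of $z\in K$ that catch $y$ and satisfy $x\notin\limsup F(z)$ has positive measure for $\nu_{\sigma_{y'}}$. Hence there are a condition $L\sub K$ and an $m'$ such that, for all $z\in L$ and $k\ge m'$, the block $y\uh I_k$ is an entry of $z(k)$ and $x\notin F(z)(k)$. Then $L$ forces that $\dot z$ catches $y$. By \eqref{eq:read}, it also forces $x\notin\limsup\dot f$.
\end{proof}

\subsection{The model}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Let $(\bar I^\beta)_{\beta<\omega_2}$ list the interval partitions of the ground model $V$, each cofinally often. Let $\PP_{\omega_2}$ be the countable support iteration whose $\beta$th iterand is $\QQ(\bar I^\beta)$, as computed in $V[G_\beta]$. Each iterand has size at most the continuum, so (F2) applies. By Lemmas~\ref{lem:proper} and~\ref{lem:random}, together with (F1) and (F3), the iteration is proper and $\omega^\omega$-bounding, and a set that is non-null in an intermediate model remains non-null in all later models.

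In $V[G_{\omega_2}]$, let $R\sub X\times X$ be non-null and let $\bar n$ be given. Since the extension is $\omega^\omega$-bounding, there is an interval partition $\bar I\in V$ with
\[
n_k\le|I_0\cup\dots\cup I_k|\quad\text{for all }k.
\]
By Lemma~\ref{lem:reflect}, there are $\alpha<\omega_2$ and $R_0\sub R$ such that $R_0\in V[G_\alpha]$ and $R_0$ is non-null there. Choose $\beta\ge\alpha$ with $\bar I^\beta=\bar I$, and let $z$ be the generic point added at stage $\beta$. The set $R_0$ is still non-null in $V[G_\beta]$. By Lemma~\ref{lem:catch}, $R_0[S(z)]$ is non-null in $V[G_{\beta+1}]$, and so it is non-null in $V[G_{\omega_2}]$. Therefore $R[S(z)]$ is non-null.

Now $S(z)$ is the union of the countably many sets
\[
S_{m,v}=\{y\in[v]\mid y\uh I_k\text{ is an entry of }z(k)\text{ for all }k\ge m\},
\]
where $m\in\omega$ and $v\in2^{I_0\cup\dots\cup I_{m-1}}$. The members of $S_{m,v}$ have at most $\prod_{i\le k}(i+1)=(k+1)!$ restrictions to $I_0\cup\dots\cup I_k$. So each $S_{m,v}$ is $\bar n$-thin, and $R[S_{m,v}]$ is non-null for at least one of them. This proves $\TP$.

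Finally, $\TP$ implies that there is no Sierpi\'nski set, by Theorem~\ref{thm:equiv} and Proposition~\ref{prop:sierpinski}. So $\CH$ fails in $V[G_{\omega_2}]$, and $2^{\aleph_0}=\aleph_2$ by (F2).
\end{proof}

\end{document}
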